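\documentclass[twocolumn,aps,prl,tightenlines]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cS}{{\cal S}}
\newcommand{\hO}{\hat O}
\newcommand{\hG}{\hat\Gamma}
\newcommand{\hT}{\hat T_\tau}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Exact Detector Readout of Quantum Simulators without Wick's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A detector in equilibrium with a finite quantum simulator alters the correlations it is meant to measure. The Dyson equation removes this backaction if the simulator's coupling operator obeys Wick's theorem. We show that Wick's theorem is not needed. For every thermodynamically stable simulator, the unperturbed correlator is an explicit function of the detector's correlators at one fixed coupling. The Dyson result is the first term of this formula, and for qubit or lattice-fermion simulators the remaining series converge at every coupling strength. For bounded coupling operators we determine, up to a constant factor, the order of detector correlators needed for a given accuracy. We also give a protocol that uses only two-point readouts over a range of finite couplings, and we prove that its amplification of errors is optimal up to constants in the exponent.
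\end{abstract}
\maketitle

\emph{Introduction.}---The output of an analog quantum simulator is often a correlation function, and a common way to obtain it is to couple the simulator to a cavity. The cavity then acts back on the simulator. Tian, Schwenk, and Marthaler showed that the unperturbed Matsubara correlator can still be read out exactly if the coupling operator obeys Wick's theorem~\cite{Tian}. This condition is restrictive. A bounded operator with nonzero fluctuations is never exactly Gaussian, so the condition fails for every nontrivial finite array of qubits or fermions.

Later work treated this failure perturbatively. Schwenk \emph{et al.} found the correction of first order in the four-point cumulant~\cite{Schwenk}. In cavity materials, exact identities relate photon correlators to the \emph{perturbed} matter correlators~\cite{Lenk,Grunwald}, and these have been expressed through the unperturbed ones in the large-$N$ limit or as a $1/N$ expansion~\cite{Lenk,Roman}. For sequential pulsed measurements, Du recently removed the backaction bias at finite strength by applying random control operations to the system~\cite{Du}. That scheme starts from an unperturbed state, which is not available when the detector is permanently attached. Extrapolation in a coupling strength is also well established~\cite{Temme,Li,Cirio,Harley}. It needs the measured quantity to be analytic in a large enough region, and in equilibrium this region is limited by zeros of the partition function. To our knowledge, no inversion with guaranteed convergence has been given for a non-Gaussian simulator in equilibrium with a strongly coupled detector.

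Here we give such an inversion in the setting of Ref.~\cite{Tian} and determine its cost. Theorem~1 expresses the unperturbed correlator through detector correlators at one coupling, assuming only stability. Theorem~2 finds the order of correlators that is necessary and sufficient. Theorem~3 finds the best accuracy obtainable from imprecise two-point readouts when the coupling can be increased but not decreased. The bounds in the last two theorems do not depend on the simulator's Hamiltonian or dimension. Proofs are in the Supplemental Materials.

\emph{Simulator and detector correlators.}---The total Hamiltonian is
\begin{equation}
H_T=H_S+H_R+\lambda\hO\hG ,
\end{equation}
where $\hO$ and $\hG$ are Hermitian operators of the simulator and the detector, $\lambda\neq0$, and $\hbar=1$. Thermal averages at inverse temperature $\beta$ are written $\langle\cdots\rangle$ with the coupling and $\langle\cdots\rangle_0$ without it. The target is
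\begin{equation}
\cC_{S0}(\tau)=-\langle\hT\hO(\tau)\hO(0)\rangle_0 .
\end{equation}
Its counterpart with the coupling is $\cC_S$. The corresponding correlators of $\hG$ are $\cD_{RB}$ without the coupling and $\cD_R$ with it. The connected part of the latter is $\cD_R^c(\tau)=\cD_R(\tau)+\langle\hG\rangle^2$. Products and inverses of correlators written without arguments are taken at fixed Matsubara frequency $\omega_n=2\pi n/\beta$.

\emph{Cavity detector.}---The detector is a cavity linearly coupled to a harmonic bath. In normal modes, $H_R=\sum_k\Omega_k\hat b_k^\dagger\hat b_k$ and $\hG=\sum_kf_k(\hat b_k+\hat b_k^\dagger)$, with $\Omega_k>0$ and $0<\langle\hG^2\rangle_0<\infty$. The spectrum is otherwise arbitrary, and $\cD_{RB}$ is known from calibration. For such a detector,
\begin{equation}
\cD_R=\cD_{RB}+\lambda^2\cD_{RB}^2\,\cC_S ,\label{eq:dressed}
\end{equation}
so the two-point readout always gives the perturbed correlator $\cC_S$~\cite{Lenk}. We write $G_0=-\cD_{RB}(i\omega_0)$ for the detector's static susceptibility. An undamped cavity of frequency $\omega_d$ has $G_0=2/\omega_d$.

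We call the simulator \emph{stable} if there are constants $a,b>0$ such that, for all real $h$,
\begin{equation}
\Tr e^{-\beta(H_S-h\hO)}\le a\,e^{\beta bh^2/2},\qquad
\theta\equiv b\lambda^2G_0<1 .\label{eq:stable}
\end{equation}
This holds whenever the coupled system has a finite partition function at some coupling larger than $|\lambda|$. If $\hO$ is bounded, or is a field quadrature of a repulsive Bose--Hubbard model, then $\theta$ can be taken arbitrarily small at every $\lambda$.

When $\hO$ is bounded we rescale $\lambda$ so that $\|\hO\|\le1$, and we measure the backaction by
\begin{equation}
g=\beta\lambda^2G_0/2 .
\end{equation}
This is the reorganization energy of the detector divided by the temperature.

\emph{Inverse diagrammatic expansion.}---The Dyson inversion of Ref.~\cite{Tian} returns
\begin{equation}
\cC_{SL}=\big[\cD_{RB}^{-1}-(\cD_R^c)^{-1}\big]/\lambda^2 .\label{eq:dyson}
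\end{equation}
To correct it, we use diagrams built entirely from detector correlators. Choose a reference propagator $\cP$, either $\cD_R^c$ or $\cD_{RB}$, and write $(f,f')=\int_0^\beta ff'\,d\tau$. Define vertices $\cA_k(\tau_1,\dots,\tau_k)$ as the $k$th functional derivatives at $y=0$ of
\begin{equation}
v(y)=\big\langle\hT e^{(J,\hG)}\big\rangle\,e^{(J,\cP J)/2},\qquad J=(\lambda\cP)^{-1}y .\label{eq:v}
\end{equation}
Thus $\cA_k$ is the $k$-point detector correlator with its Gaussian contractions subtracted and its legs amputated. It involves only correlators of order at most $k$. Now join all but $j$ legs in pairs:
\begin{multline}
\cS_j(\tau_1,\dots,\tau_j)=\sum_{k=0}^\infty\frac{\lambda^{2k}}{2^kk!}\int_0^\beta d^{2k}\sigma\prod_{l=1}^k\cP(\sigma_{2l-1}-\sigma_{2l})\\
\times\cA_{j+2k}(\tau_1,\dots,\tau_j,\sigma_1,\dots,\sigma_{2k}).\label{eq:S}
\end{multline}
Here $\cS_0$ is a number and $\cS_2$ depends on $\tau_1-\tau_2$. Our readout formula is
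\begin{equation}
\cC_{S0}=\frac{\cD_{RB}^{-1}-\cP^{-1}}{\lambda^2}-\frac{\cS_2}{\cS_0}.\label{eq:main}
\end{equation}
Its \emph{level-$M$ truncation} keeps the terms $k\le M$ in both series and uses detector correlators up to order $2M+2$.

The algebra behind Eq.~(\ref{eq:main}) is classical. Wick ordering inverts a Gaussian convolution~\cite{BBS}, and Gram--Charlier and Edgeworth series rebuild a distribution from its cumulants~\cite{Cramer}. Such series have been used to reconstruct field-theory actions perturbatively~\cite{Demirtas}. What we prove is that the series give the exact answer for a quantum many-body system, with no small parameter and no positive path-integral weight. We first look at two examples.

\emph{Readout of an oscillator.}---Let $H_S=\omega_s\hat a_s^\dagger\hat a_s$ and $\hO=\hat a_s+\hat a_s^\dagger$. Then $b=2/\omega_s$, and $\theta<1$ is the usual stability condition for coupled oscillators. The coupled system is Gaussian with zero mean, so $\cP=\cD_R^c$ gives $v\equiv1$, $\cS_0=1$, and $\cS_2=0$. Equation~(\ref{eq:main}) reduces to $\cC_{S0}=\cC_{SL}$. The same happens for any $\hO$ that obeys Wick's theorem with zero mean, which recovers the result of Ref.~\cite{Tian}.

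\emph{Readout of a spin.}---Let $H_S=0$ and $\hO=\hat\sigma_z$, so that $-\cC_{S0}(\tau)=1$. The Dyson inversion gives $1/(1+2g)$, which tends to zero at strong coupling. The level-one truncation with $\cP=\cD_R^c$ gives
\begin{equation}
\frac1{1+2g}+\frac{2g}{(1+2g)^3}=1-8g^2+\cdots ,
\end{equation}
and so cancels the leading error.

No other function of $\cD_R$ and $\cD_{RB}$ can be exact for all simulators. To see this, compare a free spin with $\hO=\hat\sigma_z/\sqrt2$ to a three-level system in which $\hO$ is conserved and has eigenvalues $0,1,-1$ with Gibbs weights in the ratio $2e^g:1:1$. The coupling multiplies the weight of eigenvalue $o$ by $e^{go^2}$. Both systems therefore have $\cC_S(\tau)=-1/2$ and the same $\cD_R$. Their unperturbed correlators differ by $\frac12\tanh(g/2)$.

\emph{Beyond Wick's theorem.}---The full set of detector correlators does determine $\cC_{S0}$. Let $r=1-\cD_{RB}(i\omega_0)/\cD_R^c(i\omega_0)$. This number is measurable and lies in $[0,1)$.

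\textbf{Theorem 1.} \emph{For every stable simulator, Eq.~(\ref{eq:main}) holds with $\cP=\cD_R^c$ in the following sense.}

\emph{(a) If $\theta<1/2$, the series (\ref{eq:S}) converge absolutely. The level-$M$ truncation has error $O(\rho^M)$, uniformly in $\omega_n$, for every $\rho$ with $\max\{r,\theta/(1-\theta)\}<\rho<1$.}

\emph{(b) For every $\theta<1$, the formula holds if the $k$th terms are multiplied by $k^{-\eta k}$ and $\eta\to0^+$ is taken after summation.}

Case (a) covers every bounded $\hO$ at every coupling strength. The proof also recovers all higher unperturbed correlators of $\hO$.

We next ask how many orders are needed. Fix the detector, $\beta$, and $\lambda$. Let $N_*(\epsilon)$ be the smallest $N$ for which \emph{some} function of the detector correlators of order at most $N$ gives $\cC_{S0}(\tau)$ within $\epsilon$, for all $\tau$ and every simulator with $\|\hO\|\le1$. Define
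\begin{equation}
\nu(g,\epsilon)=1+g+\frac{\ln(1/\epsilon)}{\ln[e+g^{-1}\ln(1/\epsilon)]} .\label{eq:nu}
\end{equation}

\textbf{Theorem 2.} \emph{Let $\|\hO\|\le1$. Then Eq.~(\ref{eq:main}) also holds with $\cP=\cD_{RB}$. Its level-$M$ truncation, clipped to $[-1,0]$, differs from $\cC_{S0}(\tau)$ by at most}
\begin{equation}
4e^{2g}g^{M+1}/(M+1)!\,.\label{eq:trunc}
\end{equation}
\emph{For all $g>0$ and $0<\epsilon\le1/10$,}
\begin{equation}
\nu(g,\epsilon)/11\le N_*(\epsilon)\le68\,\nu(g,\epsilon).\label{eq:order}
\end{equation}

The upper bound is achieved by Eq.~(\ref{eq:main}), so no readout formula can lower the required order by more than a constant factor. The same function of $g$ and $\epsilon$ appears in the query complexity of Hamiltonian simulation~\cite{Gilyen}, where it also comes from approximating an exponential by polynomials.

As an application, consider the electron gas probed through its density at one site, for which Ref.~\cite{Tian} found that the Dyson inversion fails. On a finite lattice this density has norm $2$. Equation~(\ref{eq:trunc}) therefore applies to half the density, with $g=4\beta\lambda^2/\omega_d$ in terms of the original coupling to an undamped cavity. The bound is the same for any number of sites and any interaction between the electrons.

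\emph{Two-point readout.}---High-order Matsubara correlators are hard to measure. They can be avoided if the coupling can be raised to $\sqrt s\,\lambda$ with $1\le s\le2$. Equation~(\ref{eq:dressed}) then gives $\cC_S(s;\tau)$ on this interval, and we want its value at $s=0$.

Direct extrapolation can fail. The three-level example has $\cC_S(s;\tau)=-1/[1+e^{(1-s)g}]$, with poles at $s=1\pm i\pi/g$. Its Taylor series about $s=1$ diverges at $s=0$ once $g>\pi$. All such poles are zeros of the partition function, and multiplying by the partition function removes them. The same readout supplies this factor through thermodynamic integration~\cite{Kirkwood}:
\begin{equation}
\zeta(s)=\exp\Big[\frac{\beta\lambda^2}{2}\int_1^sds'\!\int_0^\beta\! d\tau\,\cD_{RB}(\tau)\,\cC_S(s';\tau)\Big].\label{eq:zeta}
\end{equation}
Take nodes $s_j=1+j/n$ for $j=1,\dots,n$, with Lagrange weights $\gamma_j=\prod_{i\ne j}s_i/(s_i-s_j)$. Our estimate is
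\begin{equation}
\widetilde\cC_{S0}(\tau)=\frac{\sum_j\gamma_j\,\zeta(s_j)\,\cC_S(s_j;\tau)}{\sum_j\gamma_j\,\zeta(s_j)},\label{eq:est}
\end{equation}
where the data and the result are both clipped to $[-1,0]$.

\textbf{Theorem 3.} \emph{Let $\|\hO\|\le1$, and let $\cC_S(s;\tau)$ be known within $\delta\in(0,1)$ for $1\le s\le2$ and all $\tau$. The estimate (\ref{eq:est}) computed from these data has error at most}
\begin{equation}
4e^{2g}\big[(2g)^n/n!+8^n(1+2g)\,\delta\big].\label{eq:noisy}
\end{equation}
\emph{The smallest worst-case error $\epsilon_*$ of any estimator using these data satisfies}
\begin{equation}
\tfrac1{10}\min\{1,\delta e^{\nu/6}\}\le\epsilon_*\le\delta e^{80\nu},\qquad\nu=\nu(g,\delta).\label{eq:minimax}
\end{equation}

At fixed $g$, however large, the error is thus $\delta^{1-o(1)}$ as $\delta\to0$. The Dyson inversion, in contrast, keeps its bias at $\delta=0$. Extrapolation of a general analytic function gives only a fractional power of $\delta$~\cite{Demanet}. Entire functions are known to behave better~\cite{Batenkov}, and the factor $\zeta$ places our problem in that class.

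\emph{Discussions.}---Theorem~3 is the result closest to experiment. Its input follows from the symmetrized noise spectrum $S(\omega)$ of $\hG$, including any elastic peak, through
\begin{equation}
\cD_R(\tau)=-\int\frac{d\omega}{2\pi}S(\omega)\frac{\cosh[\omega(\beta/2-\tau)]}{\cosh(\beta\omega/2)} .
\end{equation}
The precision $\delta$ refers to $\cC_S$, that is, to the data after division by $s\lambda^2\cD_{RB}^2$. The weights in Eq.~(\ref{eq:est}) can also be applied directly to real-time correlators (Supplemental Sec.~IV). Theorems~1 and 2 take multi-time Matsubara correlators as given, and we do not analyze their extraction from real-time records. Throughout, we assume thermal equilibrium and exact calibration of the detector.

The error amplification grows exponentially with $g$, so it is severe at low temperature. The lower bound in Eq.~(\ref{eq:minimax}) shows that no processing of the same data avoids this. The reason is that the detector can suppress a thermally important sector of the simulator by a factor $e^{-g}$. Our lower bounds concern the worst case, and particular models may be much easier. We have not optimized the numerical constants.

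\emph{Conclusions.}---The backaction of a linear detector on a stable simulator can be removed exactly, using only the detector's correlators. When Wick's theorem holds, the inversion stops at its first term. Otherwise the higher correlators supply the missing information. For bounded coupling operators, the single function $\nu$ fixes both the order needed at one coupling and the precision needed for two-point readout at several couplings.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}
\textbf{\large Supplemental Materials for ``Exact Detector Readout of Quantum Simulators without Wick's Theorem''}
\end{center}

\section{I. Generating functionals}

We regard kernels as operators on $L^2[0,\beta]$ and extend $(\cdot,\cdot)$ bilinearly to complex functions. Put $G=-\cD_{RB}$ and $K=\lambda^2G$. Then
\begin{equation}
G(\tau)=\sum_kf_k^2\frac{\cosh[\Omega_k(\beta/2-|\tau|)]}{\sinh(\beta\Omega_k/2)}>0,\qquad
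0<G_n=\sum_k\frac{2f_k^2\Omega_k}{\omega_n^2+\Omega_k^2}\le G_0 .
\end{equation}
So $K$ is positive and trace class, $\|K\|=\lambda^2G_0$, and $\frac12\iint|K(\tau-\tau')|\,d\tau d\tau'=g$.

We write $\E_\Sigma$ for the average over a real centered Gaussian function with trace-class covariance $\Sigma$. If $\Lambda\ge0$ is bounded, commutes with $\Sigma$, and has $\|\Sigma\Lambda\|<1$, then integration mode by mode gives
\begin{equation}
\E_\Sigma\exp\big[\tfrac12(\xi,\Lambda\xi)+c\|\xi\|\big]<\infty\quad\text{for every }c .\label{S:int}
\end{equation}
We also use H\"older's inequality for traces, $|\Tr X_1\cdots X_m|\le\prod_i\|X_i\|_{p_i}$ when $\sum_i1/p_i=1$~\cite{Simon}. In any Gibbs state it gives
\begin{equation}
|\langle\hT\hO(\tau_1)\cdots\hO(\tau_k)\rangle|\le\|\hO\|^k .\label{S:holder}
\end{equation}

\emph{Gaussian representation.} We assume $Z_S=\Tr e^{-\beta H_S}<\infty$, and at first that $\hO$ is bounded. Define $F(h)=\langle\hT e^{(h,\hO)}\rangle_0$ and $W(h)=\langle\hT e^{(h,\hO)}\rangle$. The time-ordered moments of the free $\hG$ are those of a Gaussian function with covariance $G$. Substituting them in the Dyson series gives the standard influence-functional identities~\cite{FV,McCaul}
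\begin{equation}
W(h)=Z^{-1}\E_KF(h+x),\qquad Z=\E_KF(x),\qquad
\langle\hT e^{(J,\hG)}\rangle=e^{(J,GJ)/2}\,W(-\lambda GJ).\label{S:gauss}
\end{equation}
The last identity follows by shifting the Gaussian function by $GJ$. All sums converge absolutely by (\ref{S:int}) and (\ref{S:holder}). The number $Z>0$ is the ratio of the coupled and uncoupled partition functions. Two derivatives with respect to $J$ give Eq.~(\ref{eq:dressed}).

\emph{Growth bounds.} Let $h$ be complex and continuous. Write $Z_SF(h)$ as the limit of traces of products of $m$ factors $e^{-\Delta(H_S-{\rm Re}\,h_i\hO)}e^{i\Delta\,{\rm Im}\,h_i\hO}$, with $\Delta=\beta/m$. The second exponential is unitary. H\"older's inequality therefore bounds the trace by $\prod_i[\Tr e^{-\beta(H_S-{\rm Re}\,h_i\hO)}]^{1/m}$. Using Eq.~(\ref{eq:stable}), and then doing the Gaussian integral in (\ref{S:gauss}), we find
\begin{equation}
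|F(h)|\le\frac a{Z_S}\,e^{b\|{\rm Re}\,h\|^2/2},\qquad
|W(h)|\le\frac{a\,e^{b'\|{\rm Re}\,h\|^2/2}}{Z_SZ\det(1-bK)^{1/2}},\qquad b'=\frac b{1-\theta}.\label{S:growth}
\end{equation}
By continuity these bounds hold on all of complex $L^2$, where $F$ and $W$ are entire.

For unbounded $\hO$, we take the correlators to be defined as limits over finite-dimensional truncations of the simulator. By the min-max principle, truncation can only decrease the trace in Eq.~(\ref{eq:stable}), so the bound on $Z_SF$ is uniform in the truncation. Cauchy's estimates and dominated convergence then carry (\ref{S:gauss}), (\ref{S:growth}), and analyticity to the limit.

\emph{Sufficient conditions for stability.} The inequality $h\hO\le bh^2/2+\hO^2/2b$ shows that one may take $a=\Tr e^{-\beta(H_S-\hO^2/2b)}$. This is finite for every $b>0$ if $\hO$ is bounded, or if $\hO$ is a quadrature of a finite repulsive Bose--Hubbard model.

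More generally, suppose that $Z$ has a finite value $Z'$ at a coupling $\lambda'>|\lambda|$. Apply the Gibbs variational principle to the product of two states: the Gibbs state of $H_S-h\hO$, and the detector's thermal state displaced by a static force so that $\lambda'\langle\hG\rangle=-h$. The displacement costs a free energy $h^2/(2\lambda'^2G_0)$. This gives Eq.~(\ref{eq:stable}) with $a=Z'Z_S$ and $\theta=\lambda^2/\lambda'^2$.

\section{II. Proof of Theorem 1}

Let $\chi(\tau)=-\cC_S(\tau)-\langle\hO\rangle^2$. The Lehmann representation gives $0\le\chi_n=\chi_{-n}\le\chi_0$. Set $B=(1+K\chi)^{-1}$. The operators $K$, $\chi$, and $B$ commute. From (\ref{S:gauss}),
\begin{equation}
\cD_R^c=-GB^{-1},\qquad\cC_{SL}=-\chi B,\qquad r=\|K\chi B\|<1 .
\end{equation}
For $\cP=\cD_R^c$, the source in Eq.~(\ref{eq:v}) satisfies $-\lambda GJ=By$. Hence
\begin{equation}
v(y)=w(By),\qquad w(h)\equiv W(h)\,e^{-(h,\chi h)/2}.
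\end{equation}

\emph{Step 1: analyticity.} For $z=z_1+iz_2$ define
\begin{equation}
\Phi(z,y)=\E_{KB}\,w(By+z\xi)=\E_{KB^{-1}}\,v(y+z\xi).
\end{equation}
By (\ref{S:growth}) and $\chi\ge0$, for $z$ and $y$ in bounded sets,
\begin{equation}
|w(By+z\xi)|\le C\exp\big[\tfrac12\big(\xi,(b'z_1^2+z_2^2\chi)\xi\big)+C\|\xi\|\big].
\end{equation}
We have $b'\|KB\|\le\theta/(1-\theta)$ and $\|KB\chi\|=r$. By (\ref{S:int}), $\Phi$ is therefore holomorphic in $y$, and in $z$ within the ellipse
\begin{equation}
\frac{\theta}{1-\theta}\,z_1^2+r\,z_2^2<1 .\label{S:ellipse}
\end{equation}
It is bounded for $\|y\|\le1$ and $z$ in compact subsets of the ellipse. Since $r<1$, the ellipse contains the segment from $-i$ to $i$.

\emph{Step 2: inversion.} Let $x$ and $\xi$ be independent, each with covariance $K$. The distribution of $x+i\xi$ is invariant under multiplication by a phase, and $F(y+x+i\xi)$ is integrable because $b\|K\|<1$. Averaging over the phase with the mean value property gives
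\begin{equation}
F(y)=\E\,F(y+x+i\xi)=Z\,\E_KW(y+i\xi).
\end{equation}
Take $y=ip$ with $p$ real, and put $\phi=p+\xi$. Then $W(i\phi)=e^{-(\phi,\chi\phi)/2}w(i\phi)$. Complete the square in each mode. Multiplying the Gaussian measure of mean $p$ and covariance $K$ by $e^{-(\phi,\chi\phi)/2}$ gives the Gaussian measure of mean $Bp$ and covariance $KB$, times $(\det B)^{1/2}e^{-(p,\chi Bp)/2}$. The determinant is positive because $K\chi$ is trace class. Thus $F(y)=Z(\det B)^{1/2}e^{(y,\chi By)/2}\Phi(i,y)$ for imaginary $y$, and by analyticity for all $y$. Since $F(0)=1$, we get $\Phi(i,0)>0$ and
\begin{equation}
F(y)=e^{-(y,\cC_{SL}y)/2}\,\frac{\Phi(i,y)}{\Phi(i,0)} .\label{S:all}
\end{equation}
This identity generates all unperturbed correlators. In particular, $\cC_{S0}=\cC_{SL}-\partial_y^2\Phi(i,0)/\Phi(i,0)$.

\emph{Step 3: the series.} The function $\partial_y^j\Phi(z,0)$ is even in $z$. By the Gaussian moment formula, its coefficient of $z^{2k}$ is $(2^kk!)^{-1}$ times $\cA_{j+2k}$ with $k$ pairs of legs contracted by $KB^{-1}=-\lambda^2\cD_R^c$. Its Taylor series evaluated at $z=i$ is therefore the series $\cS_j$ of Eq.~(\ref{eq:S}).

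In case (a), the closed disk $|z|^2\le1/\rho$ lies inside (\ref{S:ellipse}). Cauchy's estimates in $z$ and $y$ bound the $k$th term of $\cS_j$ by $C_j\rho^k$, in the norm of multilinear forms on $L^2$. For $j=2$ this norm is the supremum over Matsubara frequencies. Together with $\cS_0=\Phi(i,0)>0$, this proves (a).

For (b) we use Lindel\"of's theorem~\cite{Hardy}: if $f(t)=\sum_kc_kt^k$ near $t=0$ and $f$ continues analytically along the segment $[0,t_0]$, then $\sum_kk^{-\eta k}c_kt_0^k\to f(t_0)$ as $\eta\to0^+$, with $0^0=1$. By Step~1 it applies with $t=z^2$ and $t_0=-1$, to $\cS_0$ and to each frequency component of $\cS_2$. \hfill$\square$

\section{III. Proof of Theorem 2}

From here on $\|\hO\|\le1$. We write $c(s)=-\cC_S(s;\tau)$, which lies in $[0,1]$. We also put $L=\ln(1/\epsilon)$ and $\ell=\ln(e+L/g)$, so that $\nu=1+g+L/\ell$.

\emph{Three elementary facts.}

(i) Suppose $|X-c|\le\eta$ and $|X'-1|\le\eta$ with $c\in[0,1]$. Then $X/X'$, clipped to $[0,1]$, is within $4\eta$ of $c$. Indeed $|X-cX'|\le2\eta$, and $X'\ge1/2$ if $\eta\le1/2$. If $\eta>1/2$, any value in $[0,1]$ will do.

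(ii) If $n\ge33\nu$, then $e^{2g}(11g/n)^n\le\epsilon$. To see this, put $x=L/g$. Since $1\le\ell\le(e+x)^{1/2}$, we have $\nu/g\ge(1+x)/\ell\ge(e+x)^{1/2}/3$. Hence $n\ln(n/11g)\ge33\nu\ell/2\ge2g+L$.

(iii) The Lagrange weights satisfy $\sum_j\gamma_jQ(s_j)=Q(0)$ for polynomials $Q$ of degree less than $n$. Also $|\gamma_j|=\binom{2n}{n}\binom{n-1}{j-1}\frac{n}{n+j}$, so $\sum_j|\gamma_j|\le8^n$.

\emph{Upper bound.} Let $Z(s)=\E_KF(\sqrt s\,x)$ and $Y(s)=Z(s)c(s)$. By (\ref{S:gauss}), the coefficient of $s^k$ in either function is $(2^kk!)^{-1}$ times an unperturbed correlator with $k$ pairs of legs contracted by $K$. By (\ref{S:holder}), its modulus is at most $g^k/k!$. So both functions are entire, and
\begin{equation}
Z(0)=1,\qquad Y(0)=c(0),\qquad|Z^{(k)}(s)|,\ |Y^{(k)}(s)|\le g^ke^{gs}\quad(s\ge0).\label{S:entire}
\end{equation}
Differentiating the series term by term, and resumming with (\ref{S:gauss}), gives
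\begin{equation}
\frac{Z^{(k)}(s)}{Z(s)}=2^{-k}\int d^{2k}\sigma\prod_{l=1}^kK(\sigma_{2l-1}-\sigma_{2l})\,\langle\hT\hO(\sigma_1)\cdots\hO(\sigma_{2k})\rangle_s ,\label{S:deriv}
\end{equation}
where the average is taken at coupling $\sqrt s\,\lambda$. The same formula gives $Y^{(k)}(s)/Z(s)$ if $\hO(\tau)\hO(0)$ is inserted. Both ratios are at most $g^k$ in modulus.

For $\cP=\cD_{RB}$, (\ref{S:gauss}) gives $v=W$, so the vertices $\cA_k$ are the correlators in (\ref{S:deriv}) at $s=1$. Thus $Z(1)\cS_0$ and $Z(1)\cS_2$ are the Taylor series of $Z$ and $Y$ about $s=1$, evaluated at $s=0$. They sum to $1$ and $c(0)$, which proves Eq.~(\ref{eq:main}). Their tails beyond $k=M$ are at most $e^g\sum_{k>M}g^k/k!\le e^{2g}g^{M+1}/(M+1)!$. Fact (i) now gives Eq.~(\ref{eq:trunc}).

With $n=M+1$, this error is at most $e^{2g}(4eg/n)^n\le e^{2g}(11g/n)^n$. By (ii), $n=\lceil33\nu\rceil$ suffices for accuracy $\epsilon$. The order used is $2n\le68\nu$.

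\emph{Lower bound.} We use moment matching, a standard technique in statistics~\cite{WuYang}. Take $H_S$ and $\hO$ diagonal, with eigenvalues of $\hO$ in equally weighted pairs $\pm\sqrt{u_j}$, where $u_j\in[0,1]$. Any positive weights for the $u_j$ can be realized by a choice of $H_S$. At coupling $\sqrt s\,\lambda$, the weight of $u_j$ is multiplied by $e^{sgu_j}$, and $c(s)$ is the resulting mean of $u$.

Let $q_j$ be the normalized weights at $s=1$. Then $W(h)=\sum_jq_j\cosh(\sqrt{u_j}\int h)$. By (\ref{S:gauss}), the detector correlators of order at most $2n-1$ depend only on the moments $\sum_jq_ju_j^l$ with $l<n$. So if two such simulators share these moments and their values of $c(0)$ differ by more than $2\epsilon$, then $N_*\ge2n$.

For the first pair, take $u_j=j/n$ with $j=0,\dots,n$. Let the weights at parameter $s$ be proportional to
\begin{equation}
\binom nj\big[1\pm\alpha(-1)^j\big]e^{(s-s_0)gj/n},\qquad0<\alpha\le1,\label{S:family}
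\end{equation}
and omit states of zero weight. With $t=\tanh[(s_0-s)g/2n]$, the binomial theorem gives
\begin{equation}
c_\pm(s)=\frac{1-t}2\,\frac{1\mp\alpha t^{n-1}}{1\pm\alpha t^n},\qquad
c_-(s)-c_+(s)=\frac{\alpha\,t^{n-1}(1-t^2)}{1-\alpha^2t^{2n}} .\label{S:gap}
\end{equation}
Choose $s_0=\alpha=1$ and $n=k+1$, where $k=\lfloor L/6\ell\rfloor$. The moments match because $\sum_j(-1)^j\binom njj^l=0$ for $l<n$. At $s=0$ the gap is at least $t^k/n\ge(t/2)^k$. If $k\ge1$, then $n\le2L$, and the inequality $\tanh x\ge x/(1+x)$ gives $2/t\le2+8L/g\le e^{3\ell}$. So for every $k\ge0$ the gap is at least $e^{-3\ell k}\ge\sqrt\epsilon>2\epsilon$. Hence $N_*\ge2k+2\ge\max\{2,L/3\ell\}$.

For the second pair, let $g\ge7$ and $n=\lfloor g/7\rfloor$. We specify unnormalized weights at $s=1$. The first simulator has weight $1$ at $u=0$, and weight $|\gamma_j|$ at $u=s_j/2$ for each negative $\gamma_j$. The second has weight $\gamma_j$ at $u=s_j/2$ for each positive $\gamma_j$. By (iii), their total weights and their moments of degree less than $n$ agree. The first has $c(0)\le8^ne^{-g/2}\le(8e^{-7/2})^n<1/4$, and the second has $c(0)\ge1/2$. Hence $N_*\ge2n\ge g/7$. For $g<7$ this inequality follows from $N_*\ge2$.

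Adding the three bounds gives $\nu\le(\frac12+7+3)N_*\le11N_*$. \hfill$\square$

\section{IV. Proof of Theorem 3}

In this section $L$, $\ell$, and $\nu$ are evaluated at $\epsilon=\delta$.

\emph{Upper bound.} Equation~(\ref{S:deriv}) with $k=1$ shows that exact data give $\zeta(s)=Z(s)/Z(1)$. Multiply the numerator and denominator of Eq.~(\ref{eq:est}) by $Z(1)$. For exact data they become $-\sum_j\gamma_jY(s_j)$ and $\sum_j\gamma_jZ(s_j)$. By the Lagrange remainder formula and (\ref{S:entire}), these differ from $-c(0)$ and $1$ by at most
\begin{equation}
\frac{g^ne^{2g}}{n!}\prod_js_j\le e^{2g}\frac{(2g)^n}{n!} .
\end{equation}

Now include the errors in the data. We may assume $g\delta\le1$, since otherwise the bound (\ref{eq:noisy}) exceeds $1$. The exponent in Eq.~(\ref{eq:zeta}) changes by at most $g\delta$, so $\zeta$ has relative error at most $2g\delta$. Each $Z(s_j)$ and $Y(s_j)$ then changes by at most $e^{2g}(1+2g)\delta$. Facts (iii) and (i) give Eq.~(\ref{eq:noisy}). For $n=\lceil33\nu\rceil$, fact (ii) bounds this by $4\delta(1+e^{4g}8^{34\nu})\le\delta e^{80\nu}$.

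\emph{Lower bound.} Suppose two simulators have functions $c(s)$ that agree within $\delta$ on $[1,2]$. They can produce the same data, so any estimator errs on one of them by at least half the gap at $s=0$.

Suppose first that $L/3\ell\ge g$. Use the pair (\ref{S:family}) with $s_0=3/2$ and $n=k+1$, where $k=\lfloor L/3\ell\rfloor$. Then $n>g$ and $\nu\le4k+5$. On $[1,2]$ we have $|t|\le t_1=\tanh(g/4n)$, and at $s=0$ we have $t=t_0=\tanh(3g/4n)$. If $k\ge1$, then $1/t_1\le1+8L/g\le e^{3\ell}$. So $t_1^k\ge\delta$ for every $k\ge0$, and we may set $\alpha=\delta/t_1^k$. By (\ref{S:gap}), the gap on $[1,2]$ is at most $\delta$.

Since $t_1\le1/4$, we have $t_0/t_1=(3+t_1^2)/(1+3t_1^2)\ge2$. Also $t_0^2\le\tanh^2(3/4)<1/2$. The gap at $s=0$ is therefore at least $2^{k-1}\delta$, and
\begin{equation}
\epsilon_*\ge2^{k-2}\delta\ge2^{(\nu-13)/4}\delta\ge\tfrac1{10}\,\delta e^{\nu/6}.
\end{equation}

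Suppose instead that $L/3\ell<g$, so that $\nu\le1+4g$. Let one simulator have only $u=1$. Let the other have $u=0$ with unperturbed probability $p=\frac12\min\{1,\delta e^g\}$, and $u=1$ otherwise. The gap is $p/[p+(1-p)e^{sg}]$. It is at most $2pe^{-g}\le\delta$ on $[1,2]$ and equals $p$ at $s=0$. Hence $\epsilon_*\ge p/2\ge\frac1{10}\min\{1,\delta e^{\nu/6}\}$. \hfill$\square$

\emph{Real times.} Expand $Z(s)\langle e^{iH_Tt}\hO e^{-iH_Tt}\hO\rangle_s$ in the coupling along a contour of total length $\beta+2|t|$. Each detector contraction has modulus at most $\langle\hG^2\rangle_0$. Each simulator average has modulus at most $1$, by H\"older's inequality and the unitarity of the real-time factors. The coefficient of $s^k$ is therefore at most $g_t^k/k!$, where $g_t=\lambda^2\langle\hG^2\rangle_0(\beta+2|t|)^2/2\ge g$.

The Lagrange remainder bound also holds for complex-valued functions, as one sees by multiplying by a phase and taking the real part. So Eq.~(\ref{eq:est}), with the same $\zeta$ and with clipping to the unit disk, recovers the unperturbed real-time correlator from perturbed ones known within $\delta$. Its error obeys Eq.~(\ref{eq:noisy}) with $g$ replaced by $g_t$.

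\end{document}
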